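\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the infinite concentration estimates for
supercritical semilinear elliptic equations in discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naimen (arXiv:2507.01475) proved that radial blow-up solutions of
$-\Delta u=\la h(|x|)e^{g(u)}$ in a disc contain infinitely many
Liouville bubbles when the growth is supercritical, and he determined
their profiles, energies and positions. We give a short, self-contained
proof of these results. We regard the normalized mass as a monotone
function of $g'(u)/g'(u(0))$. Helly's theorem gives a limit, and one
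integral identity, together with a sign condition, forces it to be an
explicit step function. Its jumps are the bubbles. No pointwise
estimate of a rescaled solution between two bubbles is needed, and the
growths $e^{u^p}$, $p>2$, and $\exp(\cdots\exp(u^m)\cdots)$ are
treated together. The proof also removes the auxiliary hypotheses of the
original theorems and gives convergence of the whole sequence.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns radial solutions of
\begin{equation}\label{p0}
\begin{cases}
-\Delta u=\la h(|x|)f(u),\quad u>0&\text{in }D,\\
u=0&\text{on }\partial D,
\end{cases}
\end{equation}
where $D\subset\mathbb{R}^2$ is the unit disc, $\la>0$, $h$ is a positive
weight, and $f$ grows like $e^{u^p}$ or like an iterated exponential. The
question is how a solution looks when $u(0)$ is large.

The answer changes at the Trudinger--Moser exponent $p=2$. At that
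exponent, Druet \cite{D} showed that blow-up solutions of bounded energy
split into finitely many bubbles, each modelled on the Liouville equation
$-\Delta z=e^z$. For $p>2$, McLeod and McLeod \cite{McMc} described
heuristically a ``bouncing process'' of large radial solutions and found
recurrence formulas for it. Naimen \cite{N1} proved that there are then
infinitely many bubbles, governed by these formulas. In \cite{N2} he
extended the theorem to a general class of nonlinearities that includes
iterated exponentials, and in \cite{N3} he applied it to the oscillation
of bifurcation diagrams.

Several recent works treat the supercritical problem by other methods.
Kumagai \cite{Ku} used a Pohozaev type gradient estimate to obtain
singular solutions and, for analytic $f$, infinitely many turning points.
Kikuchi and Kumagai \cite{KK} proved oscillation of the bifurcation curve
through an Emden type transformation and a Lyapunov function. Del Pino,
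Guerra and Musso \cite{DGM} constructed finite bubble towers for $p$
slightly larger than $2$. The main theorems of these papers do not give
the infinite sequence of bubbles. For that, the only proof we know is the
one in \cite{N1,N2}.

That proof constructs the bubbles one after another. After each bubble it
establishes a pointwise bound for the rescaled solution, shows in two
stages that a long annulus carries no energy, proves that energy appears
beyond the annulus, extracts a new profile, and finally identifies its
parameter. Our aim is to replace this construction by a single passage to
the limit, which gives all the heights and energies before the second
bubble is extracted. We recover Theorems 1.1--1.3 of \cite{N2} in full,
under weaker hypotheses, and use no result of the papers mentioned above.

\subsection{Setting}

We keep the standing assumption of \cite{N2}.
\begin{enumerate}
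\item[(H0)] $h:[0,1]\to(0,\infty)$ and $f:[0,\infty)\to[0,\infty)$ are of
class $C^1$. For some $t_0\ge0$, $f$ is positive and of class $C^2$ on
$[t_0,\infty)$, where we write $g=\log f$.
\end{enumerate}
Throughout, $\la_n>0$ and $u_n\in C^2([0,1])$ satisfy
\begin{equation}\label{pn}
\begin{cases}
-u_n''-\frac1ru_n'=\la_nhf(u_n),\quad u_n>0\quad\text{in }(0,1),\\
u_n'(0)=0=u_n(1),\qquad \mu_n:=u_n(0)\to\infty .
\end{cases}
\end{equation}
Sequences need only be defined for large $n$, and unlabelled limits are
taken as $n\to\infty$. The letters $c,C$ denote positive constants
independent of $n$. We put $G_n=g(\mu_n)$.

\subsection{Generalized exponential growth}

The following is our only growth condition, and it is assumed from now on.
\begin{enumerate}
\item[(G)] $g'>0$ and $g''>0$ on $[t_0,\infty)$, and
\[
Q(t):=\frac{g'(t)^2}{g(t)g''(t)}\to q\in[1,\infty)\quad\text{as }t\to\infty .
\]
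\end{enumerate}
The quotient $Q$ goes back to Dupaigne and Farina \cite{DF}. We define
$p\in(1,\infty]$ by $1/p+1/q=1$. Thus $e^{t^p}$ has $q=p/(p-1)$, iterated
exponentials have $q=1$, and the supercritical range is $1\le q<2$. Since
(G) implies $g(t)\to\infty$, we may enlarge $t_0$ so that $t_0>0$ and
$g(t_0)>0$.

Condition (G) is contained in part (i) of hypothesis (H1) of \cite{N2}.
We do not need part (ii) of (H1), which imposes monotonicity conditions
and an iterated exponential structure when $q=1$. Nor do we need
hypothesis (H2) of \cite{N2}, namely $\inf_{t>0}f(t)/t>0$.

\subsection{Energy recurrence formulas}

Let $1\le q<2$ and $a_1=2$, $\delta_1=\eta_1=1$. If $q>1$, define
$\delta_{k+1}\in(0,\delta_k)$ and $a_{k+1}$ by
\begin{equation}\label{b1}
\begin{gathered}
\frac{2p}{2+a_k}\Big(1-\frac{\delta_{k+1}}{\delta_k}\Big)
=1-\Big(\frac{\delta_{k+1}}{\delta_k}\Big)^p,\\
a_{k+1}=2-\Big(\frac{\delta_{k+1}}{\delta_k}\Big)^{p-1}(2+a_k),
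\end{gathered}
\end{equation}
and put $\eta_k=\delta_k^p$. If $q=1$, define $\eta_{k+1}\in(0,\eta_k)$
and $a_{k+1}$ by
\begin{equation}\label{b2}
\frac{2}{2+a_k}\log\frac{\eta_k}{\eta_{k+1}}=1-\frac{\eta_{k+1}}{\eta_k},
\qquad a_{k+1}=2-\frac{\eta_{k+1}}{\eta_k}(2+a_k),
\end{equation}
and put $\delta_k=1$. These are the sequences of \cite{N2}.
Lemma \ref{lem:rec} shows that they are well defined. In both cases we
set $\ka_k=\eta_k^{1/q}$, so that $\eta_k=\ka_k^q$ and
$\delta_k=\ka_k^{q-1}$.

\subsection{Limit profiles and scaling}

Put $a_0=2$ and, for $k\ge1$, $b_k=(\sqrt2/a_k)^{a_k}$. The profiles are
\[
z_0(s)=\log\frac{64}{(8+s^2)^2},\qquad
z_k(s)=\log\frac{2a_k^2b_k}{s^{2-a_k}(1+b_ks^{a_k})^2}\quad(k\ge1).
\]
They are defined on $I_k=[0,\infty)$ if $k\le1$ and on $I_k=(0,\infty)$
if $k\ge2$. Direct differentiation shows that $-z_k''-z_k'/s=e^{z_k}$ and
\begin{equation}\label{ends}
\lim_{s\to0}\big(-sz_k'(s)\big)=2-a_k,\qquad
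\lim_{s\to\infty}\big(-sz_k'(s)\big)=2+a_k .
\end{equation}
For $k\ge1$ we also have
\begin{equation}\label{data}
z_k(s)=0\quad\text{and}\quad-sz_k'(s)=2\qquad\text{at }s=a_k/\sqrt2 .
\end{equation}
Given centers $r_{k,n}\in[0,1)$, we write $\mu_{k,n}=u_n(r_{k,n})$ and
define $\ga_{k,n}>0$ and $z_{k,n}$ on $[0,1/\ga_{k,n}]$ by
\[
\la_nh(r_{k,n})f'(\mu_{k,n})\ga_{k,n}^2=1,\qquad
z_{k,n}(s)=g'(\mu_{k,n})\big(u_n(\ga_{k,n}s)-\mu_{k,n}\big).
\]
We always take $r_{0,n}=0$.

\subsection{Main results: Concentration estimates}

The first theorem describes the bubble at the origin, for every $q\ge1$.

\begin{theorem}\label{th:0}
We have $\ga_{0,n}\to0$, and there are $\rho_{0,n}\in(0,1)$ such that
$\rho_{0,n}\to0$, $\rho_{0,n}/\ga_{0,n}\to\infty$,
$u_n(\rho_{0,n})/\mu_n\to1$,
$\|z_{0,n}-z_0\|_{C^2([0,\rho_{0,n}/\ga_{0,n}])}\to0$, and
\[
g'(\mu_n)\int_0^{\rho_{0,n}}\la_nhf(u_n)r\,dr\to4,\qquad
\int_0^{\rho_{0,n}}\la_nhf'(u_n)r\,dr\to4 .
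\]
\end{theorem}

The second is the main theorem.

\begin{theorem}\label{th:1}
Let $1\le q<2$. For every $k\ge1$ there are centers $r_{k,n}\in(0,1)$ and
radii $0\le\bar\rho_{k,n}<\rho_{k,n}<1$, with $\bar\rho_{1,n}=0$, that
have the following properties.
\begin{enumerate}
\item[(i)] $\la_nr_{k,n}^2h(r_{k,n})f'(\mu_{k,n})\to a_k^2/2$ and
$\ga_{k,n}\to0$.
\item[(ii)] $\rho_{k,n}\to0$, $\bar\rho_{k,n}/\ga_{k,n}\to0$,
$\rho_{k,n}/\ga_{k,n}\to\infty$, and
\[
\|z_{k,n}-z_k\|_{C^2([\bar\rho_{k,n}/\ga_{k,n},\,\rho_{k,n}/\ga_{k,n}])}\to0 .
\]
\item[(iii)] For each of the choices
$r_n=r_{k,n},\bar\rho_{k,n},\rho_{k,n}$ we have
$u_n(r_n)/\mu_n\to\delta_k$. If $q=1$, then moreover
\[
u_n(r_n)=\mu_n-\Big(\log\frac1{\eta_k}+o(1)\Big)\frac{g(\mu_n)}{g'(\mu_n)} .
\]
\item[(iv)] The energies of the $k$-th bubble satisfy
\[
g'(\mu_{k,n})\int_{\bar\rho_{k,n}}^{\rho_{k,n}}\la_nhf(u_n)r\,dr\to2a_k,\qquad
\int_{\bar\rho_{k,n}}^{\rho_{k,n}}\la_nhf'(u_n)r\,dr\to2a_k .
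\]
\item[(v)] $\rho_{k,n}<\bar\rho_{k+1,n}$ for large $n$, and
\[
g'(\mu_n)\int_{\rho_{k,n}}^{\bar\rho_{k+1,n}}\la_nhf(u_n)r\,dr\to0 .
\]
\end{enumerate}
\end{theorem}

The third collects the global consequences.

\begin{theorem}\label{th:2}
Let $1\le q<2$. Suppose that $r_n\in(0,1)$ satisfy $u_n(r_n)/\mu_n\to0$
if $q>1$, and $(\mu_n-u_n(r_n))g'(\mu_n)/g(\mu_n)\to\infty$ if $q=1$. Then
\begin{equation}\label{div}
\int_0^{r_n}\la_nhf'(u_n)r\,dr\to\infty .
\end{equation}
Furthermore, $g'(\mu_n)u_n(r)\to\infty$ for every $r\in[0,1)$, and
\begin{equation}\label{pos}
\frac{\log(1/\la_n)}{g(\mu_n)}\to0,\qquad
\frac{\log(1/r_{k,n})}{g(\mu_n)}\to\frac{\eta_k}2\quad\text{for every }k\ge1 .
\end{equation}
\end{theorem}

In \cite{N2} these statements are proved along subsequences under (H1),
and \eqref{pos} also requires (H2) when $q=1$.

\subsection{Strategy and organization}

We take $x=g'(u_n)/g'(\mu_n)\in(0,1]$ as the independent variable and the
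normalized mass $M_n=-g'(\mu_n)ru_n'$ as the unknown. Since $M_n$ is
monotone and locally bounded, a subsequence converges to some $M$. Along
it, $G_n^{-1}\log(\la_nr^2hf'(u_n))$ converges to a function $W$ given by
an explicit integral involving $M$. We prove three facts:
\[
|xM-2|\text{ extends continuously},\qquad W\le0,\qquad
M\text{ is locally constant where }W<0 .
\]
One may think of $-W$ as the height of a ball. The ball stays above the
floor, flies freely between impacts, and keeps its speed at each impact.
These rules determine $M$. The flight gives the first formula in
\eqref{b1} and \eqref{b2}, and the impact gives the second. The bubbles
then follow from continuous dependence on initial data. Each one uses up
a whole jump of $M$, so no energy is left between them.

Several ingredients have earlier sources. The bouncing picture is that
of \cite{McMc}. The functions $\phi_n$ and $\psi_n$ below, and the
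rescaling around points where $\psi_n\approx2$, come from
\cite{D,N1,N2}, and the analysis of the first bubble is standard.
Lemma \ref{lem:id} is a relative of the Pohozaev type identity behind
the estimate $-ru'\le4F(u)/f(u)$, $F'=f$, in \cite{Ku}. Lemma
\ref{lem:la} plays this constant $4$ against the condition $p>2$, as
\cite{Ku} does for a lower bound on $\la$. Deriving a reflection law from
compactness and conservation of energy is a familiar device in the
penalty approximation of elastic impacts \cite{BP}. What we add is the
choice of variable and the identification of the limit in
Section \ref{sec:sub}.

Section \ref{sec:pre} contains three elementary lemmas. Section
\ref{sec:first} proves Theorem \ref{th:0}. Section \ref{sec:sub}
determines $M$ and the subsequent bubbles. Section \ref{sec:proof}
completes the proofs of Theorems \ref{th:1} and \ref{th:2}.

\section{Preliminaries}\label{sec:pre}

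\subsection{Properties of the nonlinearity}

\begin{lemma}\label{lem:g}
\begin{enumerate}
\item[(i)] As $t\to\infty$, we have $g'(t)\to\infty$,
$\log g'(t)=o(g(t))$ and $tg'(t)/g(t)\to p$.
\item[(ii)] As $t\to\infty$, locally uniformly in $z\in\mathbb{R}$,
\[
\frac{g'(t+z/g'(t))}{g'(t)}\to1,\qquad\frac{f(t+z/g'(t))}{f(t)}\to e^z .
\]
\item[(iii)] Define $\nu_n(x)\ge t_0$ by $g'(\nu_n(x))=xg'(\mu_n)$. Then,
locally uniformly in $x\in(0,1]$,
\[
\frac{g(\nu_n(x))}{G_n}\to x^q,\qquad
\frac{g'(\mu_n)\nu_n'(x)}{G_n}\to qx^{q-2},\qquad
\frac{\nu_n(x)}{\mu_n}\to x^{q-1}.
\]
If $q=1$, then also $(\mu_n-\nu_n(x))g'(\mu_n)/G_n\to\log(1/x)$ locally
uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $(\log g')'/(\log g)'=1/Q\to1/q$ and $(g/g')'=1-1/Q\to1/p$.
Integration gives $\log g'\sim q^{-1}\log g$ and $g(t)/(tg'(t))\to1/p$.

(ii) Since $(1/g')'=-1/(Qg)\to0$, the mean value theorem gives
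\[
\left|\frac{g'(t)}{g'(t+z/g'(t))}-1\right|\le o(1)|z| .
\]
This is the first limit. Integrating it in $z$ gives
$g(t+z/g'(t))-g(t)\to z$, which is the second. (This is the usual
argument for self-neglecting functions; see \cite[\S2.11]{BGT}.)

(iii) By (i), on any compact subset of $(0,1]$ the function $\nu_n$ is
defined for large $n$ and tends uniformly to $\infty$. Differentiating
its definition, we find
\[
g'(\mu_n)\nu_n'(x)=\frac{Q(\nu_n)g(\nu_n)}{x^2},\qquad
\big(\log g(\nu_n)\big)'=\frac{Q(\nu_n)}x .
\]
As $\nu_n(1)=\mu_n$, the second formula gives the first limit, and then
the first formula gives the second limit. Hence
\[
(\mu_n-\nu_n(x))\frac{g'(\mu_n)}{G_n}\to q\int_x^1\xi^{q-2}d\xi=
\begin{cases}p(1-x^{q-1})&\text{if }q>1,\\ \log(1/x)&\text{if }q=1.\end{cases}
\]
Dividing by $\mu_ng'(\mu_n)/G_n\to p$ gives the limit of $\nu_n/\mu_n$.
\end{proof}

\subsection{An identity for the mass}

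By \eqref{pn}, the mass
\[
m_n(r):=-ru_n'(r)=\int_0^r\la_nhf(u_n)s\,ds
\]
is nondecreasing, and it is positive for $r>0$. So $u_n$ is strictly
decreasing, and there is a unique $R_n\in(0,1)$ with $u_n(R_n)=t_0$. On
$[0,R_n]$ we set
\[
\phi_n=\la_nr^2hf'(u_n)=g'(u_n)\,rm_n',\qquad\psi_n=g'(u_n)\,m_n .
\]
Let $B=\max_{[0,1]}|h'/h|$.

\begin{lemma}\label{lem:id}
For $0<r\le R_n$,
\begin{equation}\label{id}
\left|\phi_n+\frac{\psi_n^2}2-2\psi_n
+\frac{g'(u_n)}2\int_0^rm_n^2\,\big(-g'(u_n)\big)'ds\right|\le Br\psi_n .
\end{equation}
Consequently $\psi_n\le4+2Br$ and $\phi_n\le C$ on $[0,R_n]$. Moreover,
$u_n(r_n)\to\infty$ implies $r_n\to0$.
\end{lemma}

\begin{proof}
Differentiating $rm_n'=\la_nr^2hf(u_n)$ gives
\[
(rm_n')'=\Big(2+\frac{rh'}h-g'(u_n)m_n\Big)m_n' .
\]
We integrate over $(0,r)$, treating the last term by parts:
\[
rm_n'+\frac{g'(u_n)}2m_n^2-2m_n+\frac12\int_0^rm_n^2\big(-g'(u_n)\big)'ds
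=\int_0^r\frac{sh'}h\,m_n'\,ds .
\]
The right side is at most $Brm_n$ in absolute value. Multiplication by
$g'(u_n(r))$ yields \eqref{id}. The integral in \eqref{id} is
nonnegative, so $\phi_n+\psi_n^2/2\le(2+Br)\psi_n$, which gives both
bounds. Finally, $-ru_n'\le\psi_n/g'(t_0)\le C$ on $(0,R_n]$. Thus
$u_n(r)\le t_0+C\log(1/r)$ there, and the last assertion follows.
\end{proof}

\subsection{Notes on the recurrence formulas}

For $0<a\le2$ and $0<y\le2+a$, put
\[
J_a(y)=\int_y^{2+a}(v-2)v^{q-2}\,dv .
\]

\begin{lemma}\label{lem:rec}
Let $1\le q<2$. The sequences $(a_k)$ and $(\ka_k)$ are well defined,
positive and strictly decreasing. The number $2-a_{k+1}$ is the only zero
of $J_{a_k}$ in $(0,2+a_k)$, and
\begin{equation}\label{ck}
c_k:=\frac{2+a_k}{\ka_k}=\frac{2-a_{k+1}}{\ka_{k+1}} .
\end{equation}
Moreover, $\sum_ka_k=\infty$ and $\ka_k\to0$.
\end{lemma}

\begin{proof}
In terms of $\theta=\ka_{k+1}/\ka_k\in(0,1)$, both \eqref{b1} and
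\eqref{b2} read
\[
\frac{2q}{2+a_k}\int_\theta^1\xi^{q-2}d\xi=1-\theta^q,\qquad
(2+a_k)\theta=2-a_{k+1}.
\]
The second equation is \eqref{ck}. The substitution $v=(2+a_k)\xi$ turns
the first into $J_{a_k}((2+a_k)\theta)=0$. Now $J_a$ is strictly
increasing on $(0,2]$ and positive on $[2,2+a)$. Since $q<2$,
\[
J_a(2-a)=\int_0^as\big\{(2+s)^{q-2}-(2-s)^{q-2}\big\}ds<0 ,
\]
where for $a=2$ the left side means the limit at $0$, possibly $-\infty$.
So $J_a$ has exactly one zero in $(0,2+a)$, and it lies in $(2-a,2)$. By
induction the sequences are well defined, with $0<a_{k+1}<a_k$.

The equation $J_{a_k}(2-a_{k+1})=0$ gives
\[
\begin{split}
\frac{a_k^2}2(2+a_k)^{q-2}&\le\int_0^{a_k}s(2+s)^{q-2}ds\\
&=\int_0^{a_{k+1}}s(2-s)^{q-2}ds\le\frac{a_{k+1}^2}2(2-a_{k+1})^{q-2}.
\end{split}
\]
By \eqref{ck}, $a_k^2\ka_k^{q-2}$ is therefore nondecreasing, so
$a_k^2\ge4\ka_k^{2-q}$. If $\sum a_k$ were finite, the product
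$\ka_k=\prod_{j<k}(2-a_{j+1})/(2+a_j)$ would have a positive limit. Then
$a_k\ge c>0$ for all $k$, a contradiction. Hence $\sum a_k=\infty$, and
$\ka_k\le\prod_{j<k}2/(2+a_j)\to0$.
\end{proof}

\section{First concentration}\label{sec:first}

For any choice of centers, $z_{k,n}$ solves
\begin{equation}\label{zn}
-z''-\frac{z'}s=F_{k,n}(s,z):=\frac{h(\ga_{k,n}s)}{h(r_{k,n})}\,
\frac{f(\mu_{k,n}+z/g'(\mu_{k,n}))}{f(\mu_{k,n})},
\end{equation}
and
\begin{equation}\label{slope}
-sz_{k,n}'(s)=g'(\mu_{k,n})\,m_n(\ga_{k,n}s),\qquad
\phi_n(r_{k,n})=(r_{k,n}/\ga_{k,n})^2 .
\end{equation}
If $\mu_{k,n}\to\infty$ and $\ga_{k,n}\to0$, then Lemmas \ref{lem:g}(ii)
and \ref{lem:id} show that $F_{k,n}(s,z)\to e^z$ locally uniformly on
$[0,\infty)\times\mathbb{R}$.

\subsection{The standard bubble}

\begin{lemma}\label{lem:z0}
We have $\ga_{0,n}\to0$ and $z_{0,n}\to z_0$ in $C^2_\loc([0,\infty))$.
\end{lemma}

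\begin{proof}
For large $n$ we have $f(u_n)\le f(\mu_n)$ on $[0,1]$, so
$0\le F_{0,n}(s,z_{0,n}(s))\le C$. Integration of \eqref{zn} gives
\begin{equation}\label{int}
-\frac{z_{0,n}'(s)}s=\int_0^1F_{0,n}\big(s\sigma,z_{0,n}(s\sigma)\big)\sigma\,d\sigma .
\end{equation}
Hence $0\le-z_{0,n}'\le Cs$ and $0\le-z_{0,n}\le Cs^2$. At
$s=1/\ga_{0,n}$ this says $\mu_ng'(\mu_n)\le C\ga_{0,n}^{-2}$, so
$\ga_{0,n}\to0$. By the Arzel\`a--Ascoli theorem, every subsequence of
$(z_{0,n})$ has a further subsequence converging locally uniformly to
some $z$. By \eqref{int} and \eqref{zn}, the convergence holds in
$C^2_\loc([0,\infty))$, and
\[
z(0)=0,\qquad-z'(s)=s\int_0^1e^{z(s\sigma)}\sigma\,d\sigma .
\]
By Gronwall's inequality, $z_0$ is the only solution of this problem.
\end{proof}

The next lemma passes from local convergence to growing intervals. It
will be used for every bubble.

\begin{lemma}\label{lem:win}
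Let $k\ge0$, with $q<2$ if $k\ge1$. Suppose that $\mu_{k,n}\to\infty$,
$\ga_{k,n}\to0$ and $z_{k,n}\to z_k$ in $C^2_\loc(I_k)$. Then there are
$0\le\bar\rho_{k,n}<\rho_{k,n}<1$, with $\bar\rho_{k,n}=0$ if $k\le1$,
that satisfy (ii) and (iv) of Theorem \ref{th:1} and also
\begin{gather}
g'(u_n)/g'(\mu_{k,n})\to1\quad\text{uniformly on }[\bar\rho_{k,n},\rho_{k,n}],\label{w1}\\
g'(\mu_{k,n})m_n(\bar\rho_{k,n})\to2-a_k,\qquad
g'(\mu_{k,n})m_n(\rho_{k,n})\to2+a_k .\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
Let $K_j=[0,j]$ if $k\le1$ and $K_j=[1/j,j]$ if $k\ge2$. For each fixed
$j\ge2$, the hypotheses and Lemma \ref{lem:g}(ii) show that
\[
j\ga_{k,n}+j\|z_{k,n}-z_k\|_{C^2(K_j)}
+\sup_{s\in K_j}\left|\frac{g'(u_n(\ga_{k,n}s))}{g'(\mu_{k,n})}-1\right|\to0 .
\]
The same is then true for $j=j_n$ if $j_n\to\infty$ slowly enough. Take
$[\bar\rho_{k,n},\rho_{k,n}]=\ga_{k,n}K_{j_n}$. This gives (ii) and
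\eqref{w1}, while \eqref{w2} follows from \eqref{slope} and \eqref{ends}.
Subtracting the two limits in \eqref{w2} gives the first limit in (iv).
The second follows from the first by \eqref{w1}, since $f'=g'f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:0}]
Apply Lemmas \ref{lem:z0} and \ref{lem:win} with $k=0$. By \eqref{w1},
$u_n(\rho_{0,n})=\nu_n(x_n)$ with $x_n\to1$. So
$u_n(\rho_{0,n})/\mu_n\to1$ by Lemma \ref{lem:g}(iii).
\end{proof}

\subsection{The center of the first bubble}

From now on $1\le q<2$. For each $k\ge1$ we shall find centers such that
\begin{equation}\label{Ck}
\begin{gathered}
g'(\mu_{k,n})/g'(\mu_n)\to\ka_k,\qquad\phi_n(r_{k,n})\to a_k^2/2,\\
\ga_{k,n}\to0,\qquad z_{k,n}\to z_k\ \text{ in }C^2_\loc(I_k).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:z1}
The centers $r_{1,n}=2\sqrt2\,\ga_{0,n}$ satisfy \eqref{Ck} with $k=1$,
and $g'(\mu_n)m_n(r_{1,n})\to2$.
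\end{lemma}

\begin{proof}
At $s=2\sqrt2$ we have $z_0=-\log4$ and $-sz_0'=2$. By Lemma
\ref{lem:z0} and \eqref{slope}, $g'(\mu_n)m_n(r_{1,n})\to2$. By Lemma
\ref{lem:g}(ii), $g'(\mu_{1,n})/g'(\mu_n)\to1$ and
$f'(\mu_{1,n})/f'(\mu_n)\to1/4$. Hence $\ga_{1,n}/\ga_{0,n}\to2$ and
$\phi_n(r_{1,n})\to2$. Finally, in $C^2_\loc([0,\infty))$,
\[
z_{1,n}(s)=\frac{g'(\mu_{1,n})}{g'(\mu_n)}
\Big\{z_{0,n}\Big(\frac{\ga_{1,n}}{\ga_{0,n}}s\Big)-z_{0,n}(2\sqrt2)\Big\}
\to z_0(2s)+\log4=z_1(s).\qedhere
\]
\end{proof}

\section{Subsequent concentration}\label{sec:sub}

\subsection{The limit of the mass}

Define the radius $\ell_n(x)$ by $u_n(\ell_n(x))=\nu_n(x)$, that is, by
$g'(u_n(\ell_n(x)))=xg'(\mu_n)$. Put
\[
M_n(x)=g'(\mu_n)\,m_n(\ell_n(x)),\qquad\Phi_n(x)=\phi_n(\ell_n(x)).
\]
On any compact subset of $(0,1]$ these functions are defined and
continuous for large $n$, and $\ell_n\to0$ uniformly by Lemma
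\ref{lem:id}. They are of class $C^1$ for $x<1$. The function $M_n$ is
nonincreasing, and $xM_n(x)=\psi_n(\ell_n(x))\le4+2B\ell_n(x)$. We have
\begin{align}
\Phi_n(x)+\frac12\big(xM_n(x)-2\big)^2&=2-\frac x2\int_x^1M_n(\xi)^2d\xi+o(1),\label{e1}\\
-M_n(x)\,(\log\ell_n)'(x)&=(q+o(1))\,G_nx^{q-2},\label{e2}\\
-M_n(x)\,M_n'(x)&=(q+o(1))\,G_nx^{q-3}\Phi_n(x),\label{e3}
\end{align}
where each $o(1)$ is uniform on $[x_0,1)$ for every $x_0\in(0,1)$.
Indeed, \eqref{e1} is \eqref{id} after the substitution $s=\ell_n(\xi)$.
Differentiating $u_n(\ell_n)=\nu_n$ gives
$-M_n(\log\ell_n)'=g'(\mu_n)\nu_n'$, so \eqref{e2} follows from Lemma
\ref{lem:g}(iii). Lastly, $M_n'=x^{-1}\Phi_n(\log\ell_n)'$ by the
definition of $\phi_n$, which gives \eqref{e3}.

We use Helly's selection theorem in the following form: a locally
uniformly bounded sequence of monotone functions on an interval has a
pointwise convergent subsequence. Thus every subsequence of $(M_n)$ has a
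further subsequence that converges on $(0,1)$ to a nonincreasing function
$M$. Fix such a subsequence. For fixed $x<1$, \eqref{w1} with $k=0$ shows
that $\ell_n(x)>\rho_{0,n}$ for large $n$. Theorem \ref{th:0} and the
bound on $xM_n$ therefore give
\begin{equation}\label{bd}
4\le M(x)\le4/x .
\end{equation}
Define two continuous functions on $(0,1]$ by
\[
H(x)=2-\frac x2\int_x^1M(\xi)^2d\xi,\qquad
W(x)=q\int_x^1\frac{2-\xi M(\xi)}{M(\xi)}\,\xi^{q-2}d\xi .
\]

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(a)] For every $x\in(0,1)$, both one-sided limits $M(x\pm)$ satisfy
$\frac12(xM(x\pm)-2)^2=H(x)$.
\item[(b)] $W\le0$ on $(0,1]$.
\item[(c)] $M$ is constant on every open interval on which $W<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subset(0,1)$ be a compact interval. Since $M_n$ is bounded on $K$,
integration of \eqref{e3} gives $\int_K\Phi_n\,dx=O(1/G_n)$. Integrating
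\eqref{e1} over $K$ and using dominated convergence, we obtain
\[
\int_K\frac12\big(\xi M(\xi)-2\big)^2d\xi=\int_KH(\xi)\,d\xi .
\]
Divide by the length of $K$ and shrink $K$ to $x$ from either side. This
proves (a).

Next put $x_n=g'(\mu_{1,n})/g'(\mu_n)$, so that $\ell_n(x_n)=r_{1,n}$. By
Lemma \ref{lem:z1}, $x_n\to1$, $\Phi_n(x_n)\to2$ and $M_n(x_n)\to2$. In
particular, $M_n(x)\ge1$ for $x\le x_n$ and large $n$. The definition of
$\phi_n$ gives
\[
\log\frac{\Phi_n(x)}{\Phi_n(x_n)}=2\log\frac{\ell_n(x)}{\ell_n(x_n)}
+g(\nu_n(x))-g(\nu_n(x_n))+\log\frac{x\,h(\ell_n(x))}{x_nh(\ell_n(x_n))} .
\]
We divide by $G_n$ and apply \eqref{e2}, dominated convergence and Lemma
\ref{lem:g}(iii). Uniformly on $K$, this yields
\[
\frac{\log\Phi_n(x)}{G_n}\to2q\int_x^1\frac{\xi^{q-2}}{M(\xi)}\,d\xi+x^q-1=W(x).
\]
Since $\Phi_n\le C$, (b) follows. If $W<0$ on $K$, then
$\Phi_n\le e^{-cG_n}$ on $K$ for large $n$. By \eqref{e3}, $M_n'\to0$
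uniformly on $K$, which proves (c).
\end{proof}

These three rules determine $M$.

\begin{lemma}\label{lem:step}
For every $k\ge1$, we have $M=c_k$ on $(\ka_{k+1},\ka_k)$ and
$H(\ka_{k+1})=a_{k+1}^2/2$.
\end{lemma}

\begin{proof}
We show by induction that
\begin{equation}\label{ind}
W(\ka_k)=0,\qquad\ka_kM(\ka_k-)=2+a_k ,
\end{equation}
and obtain the assertions along the way. For $k=1$, \eqref{ind} follows
from \eqref{bd}. Suppose that it holds for some $k$.

Just to the left of $\ka_k$ we have $\xi M(\xi)>2$, and hence $W<0$. Let
$(x_*,\ka_k)$, with $x_*\ge0$, be the largest interval ending at $\ka_k$
on which $W<0$. By (c), $M=c_k$ on it. The substitution $v=c_k\xi$ then
gives
\[
W(x)=-qc_k^{-q}J_{a_k}(c_kx)\qquad(x_*<x<\ka_k).
\]
By Lemma \ref{lem:rec}, the right side has exactly one zero in
$(0,\ka_k)$, namely $\ka_{k+1}$. Therefore $x_*=\ka_{k+1}$ and
$W(\ka_{k+1})=0$.

By \eqref{ck}, $\ka_{k+1}M(\ka_{k+1}+)=2-a_{k+1}$. So (a) gives
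$H(\ka_{k+1})=a_{k+1}^2/2$ and
\[
\ka_{k+1}M(\ka_{k+1}-)=2\pm a_{k+1}.
\]
With the minus sign we would have $\xi M(\xi)<2$, and hence $W>0$, just
to the left of $\ka_{k+1}$. This contradicts (b). So the sign is plus,
and \eqref{ind} holds for $k+1$.
\end{proof}

Since $\ka_k\to0$, Lemma \ref{lem:step} determines $M$ outside the
countable set $\{\ka_k\}$, independently of the subsequence. The whole
sequence $(M_n)$ therefore converges there. By dominated convergence, the
right side of \eqref{e1} converges to $H$ locally uniformly along the
whole sequence.

\subsection{The singular bubbles}

We use continuous dependence for ordinary differential equations in the
following form \cite[Ch.~II, Theorem 3.2]{Ha}. Suppose that the
continuous right sides of a sequence of initial value problems converge
locally uniformly, that the initial times and values converge, and that
the limit problem has a unique solution. Then the solutions converge to
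it uniformly on compact subsets of its interval of existence.

\begin{lemma}\label{lem:zk}
For every $k\ge2$ there are centers $r_{k,n}\in(0,1)$ satisfying
\eqref{Ck}.
\end{lemma}

\begin{proof}
For every small $\e>0$, Lemma \ref{lem:step} and \eqref{ck} show that
$xM_n(x)$ has a limit less than $2$ at $x=\ka_k+\e$ and a limit greater
than $2$ at $x=\ka_k-\e$. By the intermediate value theorem, there are
$x_{k,n}\to\ka_k$ with $x_{k,n}M_n(x_{k,n})=2$. Put
$r_{k,n}=\ell_n(x_{k,n})$. Then $g'(\mu_{k,n})/g'(\mu_n)\to\ka_k$,
$r_{k,n}\to0$ and $\psi_n(r_{k,n})=2$. Moreover, \eqref{e1} gives
\[
\phi_n(r_{k,n})\to H(\ka_k)=a_k^2/2 .
\]
By \eqref{slope}, $s_n:=r_{k,n}/\ga_{k,n}\to a_k/\sqrt2$, so
$\ga_{k,n}\to0$. The function $z_{k,n}$ solves \eqref{zn} with
\[
z_{k,n}(s_n)=0,\qquad-s_nz_{k,n}'(s_n)=2 .
\]
By \eqref{data}, the limit problem has the solution $z_k$ on
$(0,\infty)$, and this solution is unique. Hence $z_{k,n}\to z_k$ in
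$C^1_\loc((0,\infty))$, and in $C^2_\loc((0,\infty))$ by \eqref{zn}.
\end{proof}

\section{Infinite concentration estimates}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Take the centers from Lemmas \ref{lem:z1} and \ref{lem:zk} and the radii
from Lemma \ref{lem:win}. Then (i), (ii) and (iv) hold. By \eqref{Ck} and
\eqref{w1}, each of the three sequences in (iii) satisfies
$u_n(r_n)=\nu_n(y_n)$ with $y_n\to\ka_k$. Thus (iii) follows from Lemma
\ref{lem:g}(iii). Also, $\rho_{k,n}<\bar\rho_{k+1,n}$ for large $n$,
because $\ka_{k+1}<\ka_k$. Finally, \eqref{w2} and \eqref{ck} give
\begin{equation}\label{mass}
\begin{gathered}
g'(\mu_n)m_n(\rho_{k,n})\to\frac{2+a_k}{\ka_k}=c_k,\\
g'(\mu_n)m_n(\bar\rho_{k+1,n})\to\frac{2-a_{k+1}}{\ka_{k+1}}=c_k .
\end{gathered}
\end{equation}
Subtraction proves (v).
\end{proof}

For Theorem \ref{th:2} we need one more lemma. It replaces (H2), and it
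controls the region $u_n<t_0$, where $f'$ may be negative.

\begin{lemma}\label{lem:la}
If $1\le q<2$, then $(\la_n)$ is bounded.
\end{lemma}

\begin{proof}
Since $\phi_n(R_n)\le C$, we have $\la_nR_n^2\le C$. So it suffices to
prove $R_n\ge c$. For $\tau\ge0$ put $U_n(\tau)=u_n(R_ne^{-\tau})$. Then
\[
U_n(0)=t_0,\qquad U_n'(\tau)=m_n(R_ne^{-\tau}),\qquad
0\le-U_n''\le Ce^{g(U_n)-2\tau}.
\]
As $p>2$, we can fix $\beta$ with $4/p<\beta<2$. At
$\tau=\log(R_n/\ga_{0,n})$, Lemmas \ref{lem:z0} and \ref{lem:g} give
\[
g(U_n)=G_n+O(1),\qquad
2\tau=\log\big(\la_nR_n^2h(0)f'(\mu_n)\big)\le(1+o(1))G_n .
\]
Hence $g(U_n)-\beta\tau\to\infty$ at these points. So for large $n$ there
is a first $\tau_n>0$ at which $g(U_n)-\beta\tau=g(t_0)+1$. Put
$v_n=U_n(\tau_n)$. Then $\beta\tau_n\le g(v_n)$, and
$-U_n''\le Ce^{-(2-\beta)\tau}$ on $[0,\tau_n]$. Therefore
\[
v_n-t_0=\tau_nU_n'(\tau_n)-\int_0^{\tau_n}\tau U_n''\,d\tau
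\le\frac{g(v_n)}{\beta g'(v_n)}\,\psi_n(R_ne^{-\tau_n})+C .
\]
If $v_n\to\infty$ along a subsequence, we divide by $v_n$ and use Lemmas
\ref{lem:g}(i) and \ref{lem:id} to get $1\le4/(\beta p)$, a
contradiction. So $(v_n)$ is bounded, and hence so is $(\tau_n)$. On the
other hand, $g(v_n)\ge g(t_0)+1$ gives $v_n-t_0\ge c$. By concavity,
$m_n(R_n)=U_n'(0)\ge(v_n-t_0)/\tau_n\ge c$. It follows that
\[
t_0=\int_{R_n}^1m_n(r)\,\frac{dr}r\ge c\log\frac1{R_n},
\]
which bounds $R_n$ from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Fix $k\ge1$. By Theorem \ref{th:1}(iii), $r_n>\rho_{k,n}$ for large $n$.
We have $f'(u_n)>0$ on $[0,R_n]$, while $\la_nh|f'(u_n)|\le C$ on
$[R_n,1]$ by Lemma \ref{lem:la}. The first $k$ bubbles occupy disjoint
intervals, so Theorem \ref{th:1}(iv) yields
\[
\liminf_{n\to\infty}\int_0^{r_n}\la_nhf'(u_n)r\,dr\ge2\sum_{j=1}^ka_j-C ,
\]
with $C$ independent of $k$. As $\sum a_j=\infty$, this proves
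\eqref{div}.

For fixed $r\in(0,1)$ and large $n$, the monotonicity of $m_n$ gives
$u_n(r)\ge m_n(\rho_{k,n})\log(1/r)$. By \eqref{mass},
\[
\liminf_{n\to\infty}g'(\mu_n)u_n(r)\ge c_k\log(1/r).
\]
Since $c_k\ge2/\ka_k\to\infty$, we obtain $g'(\mu_n)u_n(r)\to\infty$. The
case $r=0$ is clear.

Finally, take logarithms in Theorem \ref{th:1}(i). By \eqref{Ck} and
Lemma \ref{lem:g},
\begin{equation}\label{last}
2\log\frac1{r_{k,n}}=\log\la_n+(\eta_k+o(1))G_n .
\end{equation}
The left side is positive, so $\liminf_n(\log\la_n)/G_n\ge-\eta_k$ for
every $k$. Since $\eta_k\to0$ and $(\la_n)$ is bounded, it follows that
$\log\la_n=o(G_n)$. Inserting this in \eqref{last} completes the proof of
\eqref{pos}.
\end{proof}

\end{document}
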